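\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title{Rigid and Extremal Gonality Loci in $\overline{M}_{g,2}$ and $\overline{M}_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that, for $g \geq 4d^2$, the locus of $d$-gonal curves with two marked points in a fiber of the pencil is rigid and generates an extremal ray of the pseudoeffective cone of $\overline{M}_{g,2}$. As a consequence, we obtain extremal rays for $\overline{M}_g$. We also prove that, in large genus, the trigonal, tetragonal, pentagonal and hexagonal loci are the only effective cycles without boundary components in their numerical classes.
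\end{abstract}
\maketitle

\section{Introduction}

Brill-Noether theory is the main source of geometrically defined subvarieties of $\Mb_{g,n}$. A basic question is whether these subvarieties can be recognized from their numerical classes. For a projective variety $X$, let $\NE_k (X)$ be the closure of the cone of effective $k$-cycles. We say that a $k$-dimensional subvariety $Z$ is \textbf{extremal} if it generates an extremal ray of this cone. We say that it is \textbf{rigid} if no other effective real cycle is numerically equivalent to it.

In small genus, Brill-Noether divisors often have both properties. Jensen used rational fibrations to prove this for the Weierstrass and trigonal divisors on $\Mb_{5,1}$, and for the divisor on $\Mb_{6,1}$ of points lying over a node of a plane sextic model \cite{Jensen}. His maps are special to these genera, and he suggests that pointed Brill-Noether divisors might nevertheless give extremal rays in every genus. On $\Mb_g$, we now know that Brill-Noether divisors are very far from having minimal slope when $g$ is large \cite{BG}.

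In this paper, we show that the phenomenon does persist in all large genera if we allow higher codimension. Our loci are the analogues for pencils of Jensen's divisor of nodes.

Extremal cycles of higher codimension on $\Mb_{g,n}$ were first studied systematically by Chen and Coskun \cite{CC}. Further examples include marked hyperelliptic loci in genus 2 \cite{CT,Blankers}, strata of differentials \cite{Mullane}, and cycles in the boundary \cite{Choi}. Closest to our first theorem are two results in which an entire divisor of the linear series is marked, so that the locus is contracted by the Abel-Jacobi map. One is due to Farkas and Verra, for Logan's divisor on $\Mb_{g,g}$ \cite{FV}. The other, in \cite{BKLV}, concerns symmetric products of a fixed curve. Here two marked points will suffice, whatever the degree of the pencil.

\begin{definition}
Let $M^1_{g,d} \subset M_g$ be the locus of curves of gonality at most $d$. For $2 \leq n \leq d$, let $P_{d,n} \subset \Mb_{g,n}$ be the closure of the locus of smooth pointed curves $(C, x_1 , \ldots , x_n )$ admitting a simply branched map $f: C \to \PP^1$ of degree $d$ with $f(x_1 ) = \cdots = f(x_n )$.
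\end{definition}

In the range that we consider, $M^1_{g,d}$ is irreducible of dimension $2g+2d-5$, and $P_{d,n}$ is irreducible of dimension $2g+2d-4$.

\begin{theorem}
\label{PointedTheorem}
Let $2 \leq n \leq d$ and $g \geq 4d^2$. Then $P_{d,n}$ is rigid and extremal in $\Mb_{g,n}$.
\end{theorem}

Identifying the two marked points gives a cycle on the unpointed space.

\begin{definition}
Let $N_d \subset \Mb_{g+1}$ be the image of $P_{d,2}$ under the gluing map $\xi : \Mb_{g,2} \to \Mb_{g+1}$. Its general point is an irreducible $d$-gonal curve with one node.
\end{definition}

\begin{theorem}
\label{NodalTheorem}
Let $d \geq 2$ and $g \geq 4d^2$. Then $N_d$ is rigid and extremal in $\Mb_{g+1}$.
\end{theorem}

Our last result concerns the gonality loci themselves.

\begin{theorem}
\label{GonalTheorem}
Let $d \geq 3$ and $g \geq 4d^2$. Let $W$ be an effective real cycle on $\Mb_{g+1}$ with no component in the boundary, and suppose that $W$ is numerically equivalent to $\Mb^1_{g+1,d}$. Then the support of $W$ contains $N_d$. If $d \leq 6$, then $W = \Mb^1_{g+1,d}$.
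\end{theorem}

In particular, for $3 \leq d \leq 6$, no multiple of the $d$-gonal locus moves, and this locus generates an extremal ray of the cone spanned by the subvarieties that meet $M_{g+1}$.

As in \cite{Jensen}, we derive extremality from negativity along the fibers of a map. Our map is simply $\Mb_{g,n} \to \Mb_g$. The fiber of $P_{d,2}$ over a $d$-gonal curve $C$ is a curve of negative self-intersection on $C \times C$, which Kouvidakis used to study divisors on symmetric products \cite{Kouvidakis}. We show that no other family of equally negative correspondences has as many moduli. This comparison says nothing about reducible curves, but multiplying by Faber's class $\lambda_g \lambda_{g-1}$ removes them from the calculation. For Theorem \ref{GonalTheorem}, we find a complete curve in the moduli space of pseudostable curves along which the boundary is positive and the gonality locus has nef conormal bundle. This forces a subvariety with the same boundary to coincide with the gonality locus.

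These results have two limitations. First, they do not decide Jensen's question about divisors on $\Mb_{g,1}$. Second, Theorem \ref{GonalTheorem} does not exclude decompositions of the gonality locus that involve boundary cycles, and its last assertion is not proved for $d \geq 7$. The bound $g \geq 4d^2$ has the right order for our method, since the fibers of $P_{d,2}$ have negative self-intersection exactly when $g > (d-1)^2$.

The paper is organized as follows. Section 2 gives a criterion for a subvariety contracted by a map to $\Mb_g$ to be rigid and extremal. In Section 3 we classify negative correspondences and prove Theorem \ref{PointedTheorem}. Theorems \ref{NodalTheorem} and \ref{GonalTheorem} are proved in Section 4.

Notation: We work over $\mathbb{C}$. Subvarieties are closed and irreducible. Each $\Mb_{g,n}$ is the quotient of a smooth projective variety by a finite group \cite{BP}, and we use intersection theory with rational or real coefficients. We write $\EE$ for the Hodge bundle, $\lambda_i = c_i ( \EE )$ and $\lambda = \lambda_1$. The universal curve over $M_g$ is $C_g$. Its fiber square $C_g^2$ is the preimage of $M_g$ in $\Mb_{g,2}$.

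\section{Vertical Cycles}

In this section we show how to detect extremal rays on the fibers of a map to $\Mb_g$. Throughout, $X$ is the quotient of a smooth projective variety by a finite group. We will use the fact that, for an ample divisor $A$, the class $A^k$ is strictly positive on $\NE_k (X) \setminus \{ 0 \}$ \cite{FL}.

\begin{definition}
Let $Z \subset X$ be a subvariety of dimension $k$. A linear function $T$ on numerical classes of $k$-cycles \textbf{isolates} $Z$ if $T(Z) < 0$, and $T(W) \geq 0$ for every other $k$-dimensional subvariety $W$.
\end{definition}

The following is the usual argument for a negative curve on a surface.

\begin{lemma}
\label{Isolated}
If some $T$ isolates $Z$, then $Z$ is rigid and extremal.
\end{lemma}

\begin{proof}
Let $K$ be the closed cone generated by the other subvarieties. Since $\NE_k (X)$ has a compact slice, it equals $\mathbb{R}^{\geq 0} [Z] + K$. Suppose that $[Z] = a[Z] + \beta$ with $\beta \in K$. Applying $T$ gives $a \geq 1$, and applying $A^k$ then gives $a = 1$ and $\beta = 0$. A sum of elements of $K$ vanishes only if each of them does, so both claims follow.
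\end{proof}

Now let $\pi : X \to \Mb_g$ be a morphism, and put $X^{\circ} = \pi^{-1} (M_g )$. Let $H_g \subset M_g$ be the hyperelliptic locus, which has dimension $2g-1$. We recall three properties of the class $\lambda_g \lambda_{g-1}$.
\begin{itemize}
\item It restricts to zero on every boundary divisor of $\Mb_g$ \cite{Faber}.
\item Its degree on every subvariety of dimension $2g-1$ is nonnegative. Indeed, $\EE$ is nef \cite{Fujita}, and products of Chern classes of a nef bundle are nonnegative by the theorem of Fulton and Lazarsfeld \cite[\S 8.3]{Lazarsfeld}.
\item Its degree on $\overline{H}_g$ is positive. This degree is computed in \cite{FP}, and is a positive multiple of the absolute value of the Bernoulli number $B_{2g}$.
\end{itemize}
By the first property and the excision sequence, the degree of $\pi^* ( \lambda_g \lambda_{g-1} )$ on a cycle depends only on the restriction of that cycle to $X^{\circ}$. We therefore have a homomorphism
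$$ \epsilon : A_{2g-1} (X^{\circ}) \to \Q . $$

\begin{lemma}
\label{Positivity}
Let $W \subset X^{\circ}$ be a subvariety of dimension $2g-1+j$, with $j \geq 0$.
\begin{enumerate}
\item If $D_1 , \ldots , D_j$ are semiample on $X^{\circ}$, then $\epsilon (D_1 \cdots D_j \cdot W) \geq 0$.
\item If $A$ is ample on $X^{\circ}$ and $H_g \subset \pi (W)$, then $\epsilon (A^j \cdot W) > 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intersection in (1) is represented by an effective cycle. For (2), choose a subvariety $H' \subset W$ that maps generically finitely onto $H_g$. If $j = 0$, then $W = H'$ and we are done. Otherwise, some multiple of $A$ has a section that vanishes on $H'$ but not on $W$. It cuts out an effective cycle on $W$, one component of which contains $H'$. We conclude by induction and (1).
\end{proof}

Recall that $\lambda$ is ample on $M_g$. The next proposition plays the role of the fibration criterion in \cite[\S 2]{Jensen}.

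\begin{proposition}
\label{Criterion}
Let $Z \subset X$ be a subvariety of dimension $k \geq 2g$ whose image has dimension $k-1$ and contains $H_g$. Let $L$ be a $\Q$-divisor on $X$, and let $S \subset M_g$ be a closed subset of dimension at most $k-1$. Assume the following.
\begin{enumerate}
\item $L$ is relatively semiample over $M_g \setminus S$.
\item $L$ has negative degree on the general fiber of $Z \to \pi (Z)$.
\item If $W \neq Z$ is a $k$-dimensional subvariety whose image is the closure of a $(k-1)$-dimensional component of $S$, then $L$ has nonnegative degree on the general fiber of $W \to \pi (W)$.
\end{enumerate}
Then, for all sufficiently large integers $a$, the function
$$ T(W) = \epsilon \big( \lambda^{k-2g} \cdot (L + a \lambda ) \cdot W \big) $$
isolates $Z$.
\end{proposition}

\begin{proof}
The function $T$ is an intersection number on $X$, so it is numerical. It vanishes on subvarieties disjoint from $X^{\circ}$.

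Choose $m$ such that $\pi^* \pi_* \OO (mL) \to \OO (mL)$ is surjective over $M_g \setminus S$. The sheaf $\pi_* \OO (mL)$ is coherent, so its twist by a large and divisible multiple of $\lambda$ is globally generated on $M_g$. Hence, for all large $a$, the stable base locus of $L + a \lambda$ on $X^{\circ}$ lies over $S$.

Let $W$ be a $k$-dimensional subvariety meeting $X^{\circ}$, and let $V = \pi (W)$. If $\dim V = k$, then $V \cap M_g \not\subset S$. Thus $(L + a \lambda ) \cdot W$ is represented on $X^{\circ}$ by an effective cycle, and $T(W) \geq 0$ by Lemma \ref{Positivity}. If $\dim V \leq k-2$, then $(L + a \lambda ) \cdot W$ pushes forward to zero, so $T(W) = 0$.

Finally, suppose that $\dim V = k-1$, and let $F$ be the general fiber of $W \to V$. The projection formula gives
$$ T(W) = (L \cdot F) \, \epsilon ( \lambda^{k-2g} \cdot V) . $$
By Lemma \ref{Positivity}, applied to $\Mb_g$, the second factor is nonnegative, and it is positive when $W = Z$. By our three assumptions, the first factor is negative when $W = Z$ and nonnegative otherwise.
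\end{proof}

\section{Pointed Curves}

From now on we fix $d \geq 2$ and $g \geq 4d^2$, and we put $k = 2g+2d-4$. To apply Proposition \ref{Criterion}, we need to know which curves have very negative correspondences. We use three known dimension counts.
\begin{itemize}
\item The Hurwitz space of degree $d$ maps from smooth curves of genus $g$ to $\PP^1$, modulo $PGL_2$, is irreducible of dimension $k-1$, and so is $M^1_{g,d}$. The general curve in $M^1_{g,d}$ has a unique pencil of degree at most $d$, and it is simply branched of degree $d$ \cite{AC}.
\item The curves of genus $g$ that are birational to a plane curve of degree $r$ depend on at most $3r+g-9$ moduli \cite[Chapter XXI, \S 10]{ACG}.
\item The curves with $\operatorname{End} (J(C)) \neq \Z$ lie in countably many subvarieties of $M_g$ of dimension at most $2g-2$ \cite{CGT}.
\end{itemize}
Call $C$ \textbf{typical} if $\operatorname{End} (J(C)) = \Z$ and $C$ is not birational to a plane curve of degree less than $g/3$. By the last two statements, a very general point of any subvariety of $M_g$ of dimension at least $2g-1$ is typical.

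On $C \times C$, let $F_1$ and $F_2$ be the fibers of the two projections, and let $\Delta$ be the diagonal. If $\operatorname{End} (J(C)) = \Z$, then these classes generate the N\'eron-Severi group. A curve $\Gamma \subset C \times C$ with $\Gamma \cdot F_i = m_i$ then has class
$$ \Gamma \equiv (m_2 + v) F_1 + (m_1 + v) F_2 - v \Delta $$
for an integer $v$, classically called its valence. For $e \in \Q$, we put
$$ L_e = (g+e)(F_1 + F_2 ) - e \Delta . $$
A direct calculation gives
\begin{equation}
\label{Numbers}
\begin{gathered}
\Gamma^2 = 2 m_1 m_2 - 2g v^2 , \qquad L_e^2 = 2g(g - e^2 ), \\
L_e \cdot \Gamma = g(m_1 + m_2 - 2ev) .
\end{gathered}
\end{equation}
Given $f : C \to \PP^1$, let $\gamma_f$ be the closure of the set of pairs $x \neq y$ with $f(x) = f(y)$. It has $m_1 = m_2 = \deg f - 1$ and $v = 1$.

\begin{proposition}
\label{Correspondences}
Let $C$ be typical, and let $\Gamma \subset C \times C$ be an irreducible curve with $m_1 + m_2 \leq (2d-1)v$. Then $\Gamma = \gamma_f$ for a map $f : C \to \PP^1$ of degree at most $d$.
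\end{proposition}

\begin{proof}
The valence is positive, so $\Gamma$ is neither a fiber nor the diagonal. Put $e = d - \frac{1}{2}$. We may assume that $m_1 \leq m_2$, so that $m_1 \leq ev$ and $m_1 m_2 \leq e^2 v^2$. The normalization of $\Gamma$ has degree $m_2$ over $C$. By adjunction and the Riemann-Hurwitz formula,
$$ \Gamma^2 + (2g-2)(m_1 + m_2 ) \geq (2g-2) m_2 . $$
It follows that
$$ g v^2 \leq m_1 m_2 + (g-1) m_1 \leq e^2 v^2 + g e v . $$
Since $e^2 < e(e+1) < d^2 \leq g/4$, we obtain
$$ m_1 + v \leq (e+1) v \leq \frac{g \, e(e+1)}{g - e^2} < \frac{g}{3} . $$

The divisor $\Gamma + v \Delta$ is algebraically equivalent to a sum of fibers, so its line bundle is an exterior product. Hence the divisors $\Gamma (x) + vx$ that it cuts on the curves $\{ x \} \times C$ all belong to one complete linear series, of degree $m_1 + v$. This series is base point free, because each point of $C$ lies on only finitely many of these divisors.

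Since $C$ is typical, the associated morphism is not birational onto its image. Otherwise, a general projection would give a plane model of degree less than $g/3$. The morphism therefore factors through a map $f : C \to C'$ of degree at least 2. As $J(C)$ is simple, $C' = \PP^1$.

Each divisor $\Gamma (x) + vx$ is a sum of fibers of $f$, so it contains the fiber through $x$. Thus $\gamma_f \subset \Gamma$, and equality holds because $\Gamma$ is irreducible. The hypothesis now reads $2 \deg f - 2 \leq 2d-1$, so $\deg f \leq d$.
\end{proof}

We now let the curve vary. Let $\omega_1$ and $\omega_2$ be the pullbacks to $\Mb_{g,2}$ of the relative dualizing class on $\Mb_{g,1}$. We continue to write $\Delta$ for the boundary divisor where the two points collide. The class
$$ L_e = \frac{g+e}{2g-2} ( \omega_1 + \omega_2 ) - e \Delta $$
restricts on each $C \times C$ to the class of the same name. Let $S \subset M_g$ be the closed set of curves for which $L_{d - 1/2}$ is not ample on $C \times C$.

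\begin{lemma}
\label{BadSet}
Every irreducible component of $S$ either equals $M^1_{g,d}$ or has dimension less than $k-1$.
\end{lemma}

\begin{proof}
A component of dimension at least $k-1 \geq 2g-1$ has a typical curve as its very general point. We have $L_{d - 1/2}^2 > 0$ by (\ref{Numbers}). By the Nakai-Moishezon criterion and Proposition \ref{Correspondences}, this curve has gonality at most $d$. The component is therefore contained in $M^1_{g,d}$, which is irreducible of dimension $k-1$.
\end{proof}

Choose a rational number $\eta > 0$ so small that the numbers
$$ e = (d-1)(1 + \eta ), \qquad t = 1 - \frac{2e}{2d-1} $$
satisfy $t > d(d-1) \eta$. This is possible because $t$ tends to $1/(2d-1)$ as $\eta$ tends to zero. We keep this value of $e$ for the rest of the paper. On $\Mb_{g,n}$, let $L^{ij}$ be the pullback of $L_e$ by the map that remembers only $x_i$ and $x_j$, and put
$$ L = \sum_{i<j} L^{ij} . $$

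\begin{proposition}
\label{PointedResult}
For $2 \leq n \leq d$, the subvariety $P_{d,n}$, the divisor $L$ and the set $S$ satisfy the assumptions of Proposition \ref{Criterion}.
\end{proposition}

\begin{proof}
The image of $P_{d,n}$ is $\Mb^1_{g,d}$, which contains $H_g$. By Lemma \ref{BadSet}, $\dim S \leq k-1$. We have $L_e = (1-t) L_{d - 1/2} + t L_0$, and $L_0$ is ample on every $C \times C$. Thus $L_e$ is relatively ample over $M_g \setminus S$, and (1) follows.

Let $C$ be a very general point of $M^1_{g,d}$. It is typical and has a unique pencil $f$ of degree at most $d$. By Proposition \ref{Correspondences} and (\ref{Numbers}), an irreducible curve $\Gamma \subset C \times C$ satisfies
\begin{equation}
\label{Gap}
\begin{aligned}
L_e \cdot \Gamma &= - \eta g (m_1 + m_2 ) && \text{if } \Gamma = \gamma_f , \\
L_e \cdot \Gamma &\geq t g (m_1 + m_2 ) && \text{otherwise.}
\end{aligned}
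\end{equation}
Let $\gamma^{(n)} \subset C^n$ be the closure of the set of $n$-tuples of distinct points in a fiber of $f$. This curve is irreducible, because $f$ has monodromy group $S_d$. On the fiber of $\Mb_{g,n}$ over $C$, the class $L$ is pulled back from $C^n$, and the fiber of $P_{d,n}$ is the strict transform of $\gamma^{(n)}$. (When $d=2$ we should divide by the hyperelliptic involution, which does not affect signs.) Every projection of $\gamma^{(n)}$ to two factors has image $\gamma_f$, so (2) follows from (\ref{Gap}).

We claim that $L \cdot B > 0$ for every other irreducible curve $B \subset C^n$. Let $b_i$ be the degree of $B$ over the $i$-th factor, and let $b = \max b_i$. Call a pair $\{ i,j \}$ special if the corresponding projection of $B$ has image $\gamma_f$. A special pair has $b_i = b_j$ and $L^{ij} \cdot B \geq -2 \eta g b$. Any other pair has $L^{ij} \cdot B \geq tg (b_i + b_j )$.

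If some pair that is not special contains an index $i$ with $b_i = b$, then
$$ L \cdot B \geq gb \big( t - n(n-1) \eta \big) > 0 . $$
If not, then $b_j = b$ for all $j$, and so every pair is special. In this case $B = \gamma^{(n)}$. This proves the claim.

Now let $W$ be as in (3). By Lemma \ref{BadSet}, its image is $\Mb^1_{g,d}$. The intersection $W \cap P_{d,n}$ has dimension at most $k-1$, so it is finite over a general point of $M^1_{g,d}$. Hence no component of the very general fiber of $W$ maps onto $\gamma^{(n)}$, and (3) follows from the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PointedTheorem}]
Combine Lemma \ref{Isolated} with Propositions \ref{Criterion} and \ref{PointedResult}.
\end{proof}

\section{Unpointed Curves}

In this section $n=2$. We write $P = P_{d,2}$, and we let $T$ be the function that isolates $P$ in Proposition \ref{Criterion}. We study $\Mb_{g+1}$ through the gluing maps
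$$ \xi : \Mb_{g,2} \to \Delta_0 , \qquad \zeta : \Mb_{g,1} \times \Mb_{1,1} \to \Delta_1 . $$
On $C_g^2$ we have the standard formulas
\begin{equation}
\label{Pullback}
\xi^* \lambda = \lambda , \qquad \xi^* \delta_0 = - \omega_1 - \omega_2 - 2 \Delta , \qquad \xi^* \delta_1 = \Delta .
\end{equation}
On $C_g \times \Mb_{1,1}$, writing $\lambda'$ and $\lambda''$ for the two Hodge classes, we have
$$ \zeta^* \lambda = \lambda' + \lambda'' , \qquad \zeta^* \delta_0 = 12 \lambda'' , \qquad \zeta^* \delta_1 = - \omega - \lambda'' . $$

\begin{proof}[Proof of Theorem \ref{NodalTheorem}]
We extend $T$ to $\Mb_{g+1}$. In genus $h$, Mumford's relation $c( \EE ) c( \EE^{\vee} ) = 1$ implies that $\ch_j ( \EE ) = 0$ for $j \geq 2h$, and that
$$ (-1)^{h-1} (2h-1)! \, \ch_{2h-1} ( \EE ) = \lambda_h \lambda_{h-1} $$
(see \cite{Faber}). On $\Mb_{g+1}$, put
$$ \Theta = (-1)^{g-1} (2g-1)! \, \ch_{2g-1} ( \EE ) . $$
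The Chern character is additive. Hence $\xi^* \Theta$ and $\zeta^* \Theta$ are both equal to the pullback of $\lambda_g \lambda_{g-1}$ from $\Mb_g$, and $\Theta$ vanishes on the other boundary divisors.

Let $\alpha = (g+e)/(2g-2)$ and $D = a \lambda - \alpha \delta_0 - (2 \alpha + e) \delta_1$, with $a$ large. By the formulas above, $\xi^* D = L_e + a \lambda$ on $C_g^2$, and $\zeta^* D$ is ample on $C_g \times \Mb_{1,1}$. For a $k$-dimensional subvariety $W \subset \Mb_{g+1}$, put
$$ T_0 (W) = \Theta \cdot \lambda^{k-2g} \cdot D \cdot W . $$
Then $T_0 \circ \xi_* = T$. Thus $T_0$ is negative on $N_d$ and nonnegative on all other subvarieties of $\Delta_0$. It is nonnegative on subvarieties of $\Delta_1$ by Lemma \ref{Positivity}, and zero on subvarieties of the other boundary divisors.

It remains to correct $T_0$ on the interior. The class $\kappa = 12 \lambda - \delta$ is ample \cite{CH}, so there is a constant $c > 0$ with $\vert T_0 (W) \vert \leq c \, \kappa^k \cdot W$ for all $W$. If $W$ is not contained in the boundary, then
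$$ (12 \lambda )^k \cdot W - \kappa^k \cdot W = \sum_{i=0}^{k-1} (12 \lambda )^i \cdot \kappa^{k-1-i} \cdot \delta \cdot W \geq 0 . $$
Now $\lambda$ is nef, and $\lambda^k \cdot N_d = 0$ because the image of $P$ in $\Mb_g$ has dimension $k-1$. It follows that $T_0 + c (12 \lambda )^k$ isolates $N_d$, and Lemma \ref{Isolated} applies.
\end{proof}

We now turn to Theorem \ref{GonalTheorem}. Assume that $d \geq 3$, and put $V = \Mb^1_{g+1,d}$, which has dimension $k+1$. If $W$ is an effective cycle with no component in the boundary, then $\xi^* W$ and $\zeta^* W$ are effective, and their supports are the preimages of the support of $W$. Let $p : \Mb_{g,1} \times \Mb_{1,1} \to \Mb_{g,1}$ be the projection. Our first step is to show that the class of $V$ determines the relevant part of its boundary.

\begin{proposition}
\label{SameBoundary}
Let $W$ be as in Theorem \ref{GonalTheorem}.
\begin{enumerate}
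\item $P$ has the same positive coefficient in $\xi^* W$ as in $\xi^* V$.
\item No other component of $\xi^* W$, and no component of $p_* \zeta^* W$, has an image in $\Mb_g$ that contains $H_g$.
\end{enumerate}
\end{proposition}

\begin{proof}
The points of $V$ are the stable models of admissible covers of degree $d$ \cite{HM}. In particular, $N_d \subset V$. Suppose that $C$ is a smooth curve of genus $g$, and that $V$ contains either $C/(x \sim y)$ or the union of $C$ with a tail of arithmetic genus one at $x$. The admissible cover restricts to a map $f : C \to \PP^1$ of degree at most $d$.

If $\deg f = d$, then $C$ is the only component over this $\PP^1$. Each connected component of the rest of the cover therefore meets $C$ within a single fiber of $f$. Its degree over its image is the sum of the ramification indices at the points of attachment. In the first case we conclude that $f(x) = f(y)$. In the second case the tail cannot have degree one, so $f$ is ramified at $x$.

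Curves of gonality less than $d$ depend on $k-3$ moduli, and maps of degree $d$ that are not simply branched depend on at most $k-2$. Counting dimensions, we see that over $M_g$ we have
$$ \xi^* V = bP \text{ with } b > 0, \qquad p_* \zeta^* V = 0 . $$

Write $\xi^* W = b' P + W'$, where $W'$ is effective and does not involve $P$. Since $\xi^* W \equiv \xi^* V$, we have $(b - b') T(P) = T(W') \geq 0$, and so $b' \geq b$. For an ample divisor $A$ on $\Mb_{g,2}$, we also have
$$ (b - b') \, \epsilon (A^{k-2g+1} \cdot P) = \epsilon (A^{k-2g+1} \cdot W') . $$
By Lemma \ref{Positivity}, it follows that $b' = b$, and that no component of $W'$ has an image containing $H_g$. Similarly, for an ample divisor $A$ on $\Mb_{g,1}$ we have $\epsilon (A^{k-2g+1} \cdot p_* \zeta^* W) = 0$, and the same lemma gives the remaining claim.
\end{proof}

For the second step we use Schubert's moduli space $\Mb^{ps}_{g+1}$ of pseudostable curves \cite{Schubert}. There is a birational morphism
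$$ \tau : \Mb_{g+1} \to \Mb^{ps}_{g+1} $$
that replaces elliptic tails by cusps and is an isomorphism away from $\Delta_1$. The divisor $\delta_0^{ps} = \tau ( \Delta_0 )$ satisfies $\tau^* \delta_0^{ps} = \delta_0 + 12 \delta_1$ \cite{HH}.

Let $C$ be a general $d$-gonal curve of genus $g$, with pencil $f$, and put $\gamma = \gamma_f$. The curve $C$ has no nontrivial automorphisms, since this holds for every typical curve that is not hyperelliptic. Moreover $h^0 (C, f^* T_{\PP^1} ) = 3$, because the Hurwitz space is generically unramified over $M_g$.

For $(x,y) \in \gamma$, let $C_{x,y}$ be obtained from $C$ by contracting the subscheme $x+y$ to a point. This curve has a node if $x \neq y$ and a cusp if $x = y$. The subscheme $x+y$ lies in a fiber of $f$, so $f$ descends to $C_{x,y}$. We obtain a flat family $q : \mathcal{C} \to \gamma$ with a map $f : \mathcal{C} \to \PP^1$. Its classifying map is $\tau \circ \xi$, and we denote the image by $\overline{\gamma} \subset \Mb^{ps}_{g+1}$. The curves $C_{x,y}$ have no automorphisms, so $\Mb^{ps}_{g+1}$ is smooth along $\overline{\gamma}$.

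\begin{proposition}
\label{NormalBundle}
There are an analytic neighborhood $U$ of $\overline{\gamma}$ and a closed submanifold $V' \subset U$ that parametrizes the small deformations of the maps $f : C_{x,y} \to \PP^1$. The conormal bundle of $V'$ is nef on $\gamma$, and
$$ \delta_0^{ps} \cdot \gamma = 4(6-d)g + 24(d-1) . $$
\end{proposition}

\begin{proof}
Let $Y = C_{x,y}$. This is a reduced local complete intersection curve, and $f^* \Omega_{\PP^1} \to \Omega_Y$ is injective with torsion cokernel $\Omega_f$. The obstructions to deforming $(Y,f)$ lie in $\operatorname{Ext}^2 ( \Omega_f , \OO_Y )$, which vanishes by Serre duality. The first order deformations fit into an exact sequence
\begin{multline*}
0 \to H^0 (Y, f^* T_{\PP^1} ) \to \operatorname{Ext}^1 ( \Omega_f , \OO_Y ) \\
\to \operatorname{Ext}^1 ( \Omega_Y , \OO_Y ) \to H^1 (Y, f^* T_{\PP^1} ) \to 0 .
\end{multline*}
The first term contains $H^0 (T_{\PP^1} )$ and is contained in $H^0 (C, f^* T_{\PP^1} )$, so all three spaces are equal. Thus the space of maps modulo $PGL_2$ is smooth at $(Y,f)$. It is immersed in $\Mb^{ps}_{g+1}$ at this point, with normal space $H^1 (Y, f^* T_{\PP^1} )$. The immersion is injective on the compact curve formed by the pairs $(C_{x,y} , f)$, so it embeds a neighborhood of that curve. This gives $V'$.

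The normal bundle of $V'$ pulls back to $\mathcal{N} = R^1 q_* f^* T_{\PP^1}$ on $\gamma$. Let $\nu : C \times \gamma \to \mathcal{C}$ be the contraction. The map $h \mapsto h(x) - h(y)$ identifies $\nu_* \OO_{C \times \gamma} / \OO_{\mathcal{C}}$ with $\OO_{\gamma} (- \Delta )$, supported on the singular section. Twisting by $f^* T_{\PP^1}$ and pushing forward, we obtain
$$ 0 \to \OO_{\gamma} (- \Delta ) \otimes \phi^* T_{\PP^1} \to \mathcal{N} \to H^1 (C, f^* T_{\PP^1} ) \otimes \OO_{\gamma} \to 0 , $$
where $\phi (x,y) = f(x)$. Exactness on the left follows from the equality of the spaces of sections noted above. We have $\deg \phi = d(d-1)$ and $\Delta \cdot \gamma = 2g+2d-2$. The line bundle on the left therefore has degree $2(d-1)^2 - 2g < 0$. Hence $\mathcal{N}^{\vee}$ is an extension of nef bundles, and is nef.

Finally, by (\ref{Pullback}),
\begin{align*}
\delta_0^{ps} \cdot \gamma &= (10 \Delta - \omega_1 - \omega_2 ) \cdot \gamma \\
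&= 10(2g+2d-2) - 2(d-1)(2g-2) ,
\end{align*}
which is the stated number.
\end{proof}

\begin{proposition}
\label{Local}
Let $3 \leq d \leq 6$, and let $W$ be as in Theorem \ref{GonalTheorem}. If a component $W_0$ of $W$ contains $N_d$, then $W_0 = V$.
\end{proposition}

\begin{proof}
Put $Z = \tau (W_0 )$ and $N = \tau (N_d )$. We first show that, for a general $d$-gonal curve $C$, the only component of $Z \cap \delta_0^{ps}$ that meets $\overline{\gamma}$ is $N$.

Let $E$ be such a component. It has dimension $k$. Its general member is a singular deformation of some $C_{x,y}$, so it is irreducible with exactly one node or one cusp. In the first case, $E$ is the image of a component $E'$ of $\xi^* W_0$. In the second, it is the image of a component $E'$ of $p_* \zeta^* W_0$. In both cases the image of $E'$ in $\Mb_g$ contains $C$. There are finitely many possibilities for $E'$ and $C$ is general, so this image contains $M^1_{g,d}$, and hence $H_g$. By Proposition \ref{SameBoundary}, we have $E' = P$ and $E = N$.

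Take $U$ and $V'$ as in Proposition \ref{NormalBundle}. Let $B \subset M^1_{g,d}$ be a ball around $C$. We take it so small that the proposition applies to every $C' \in B$, and that the corresponding curves $\overline{\gamma}{}'$ lie in $V'$. Their union is an irreducible open subset of $N$. After shrinking $U$, we may therefore assume that
$$ Z \cap \delta_0^{ps} \cap U = N \cap U = \bigcup_{C' \in B} \overline{\gamma}{}' \subset V' . $$
Let $\II$ be the ideal of $V'$, and let $\mu : \tilde{Z} \to Z \cap U$ be the normalization. If $\II$ vanishes on a nonempty open subset of $\tilde{Z}$, then $W_0$ has an open subset of smooth $d$-gonal curves, and $W_0 = V$. Suppose that this does not happen.

The Cartier divisor $\mu^* \delta_0^{ps}$ has finitely many components $E_1 , \ldots , E_r$, each of which is finite and surjective over $N \cap U$. Let $a_i$ and $b_i$ be the orders of $\II$ and of $\mu^* \delta_0^{ps}$ along $E_i$. These are positive integers. We number the components so that $a_1 / b_1$ is minimal. Since $\tilde{Z}$ is normal, pulling back functions gives a map
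$$ \mu^* ( \II^{b_1} ) \to \OO_{\tilde{Z}} (- a_1 \mu^* \delta_0^{ps} ) , $$
and this map is surjective at a general point of $E_1$.

Through such a point there passes a complete irreducible curve $\beta \subset E_1$ lying over one of the curves $\overline{\gamma}{}'$. As $\beta$ maps into $V'$, restriction gives a nonzero map
$$ \operatorname{Sym}^{b_1} ( \II / \II^2 ) \vert_{\beta} \to \OO (- a_1 \delta_0^{ps} ) \vert_{\beta} . $$
By Proposition \ref{NormalBundle}, the source is nef. Since $d \leq 6$, the target is a line bundle of negative degree. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GonalTheorem}]
By Proposition \ref{SameBoundary}, $P$ is a component of $\xi^* W$, so the support of $W$ contains $N_d$.

Suppose that $d \leq 6$. By Proposition \ref{Local}, $V$ is the only component of $W$ that contributes to the coefficient of $P$ in $\xi^* W$. By Proposition \ref{SameBoundary}, it therefore occurs in $W$ with coefficient one. The cycle $W - V$ is then effective and numerically trivial, so it is zero.
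\end{proof}

\end{document}
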